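\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2.4em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\perpA}{{}^{\perp}\!A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
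\newcommand{\fr}{\mathfrak r}
\newcommand{\eps}{\varepsilon}

\title[The sharp self-extension bound]
{The Sharp Self-Extension Bound for Artin Algebras with Radical Cube Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be an Artin algebra with radical cube zero and with $s$ simple
modules. We show that a module $M$ is projective as soon as
$\Ext_A^q(M,M)=0$ for $1\le q\le 2s-1$ and $\Ext_A^q(M,A)=0$ for
$1\le q\le 2s+2$. The number $2s-1$ is best possible for every $s$.
This determines the optimal bound in a theorem of Zhang and Zhou, who
obtained $3s+1$ for split algebras, assuming that $\Ext_A^q(M,A)$
vanishes in all positive degrees. We also show that $2s+2$ cannot be
replaced by a number smaller than $2s$.
\end{abstract}
\maketitle

\section{Introduction}

The Auslander--Reiten conjecture \cite{AR75} predicts that, over an
Artin algebra $A$, the only finitely generated modules $M$ with
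\[
 \Ext_A^q(M,M\oplus A)=0\quad\text{for all }q>0
\]
are the projective ones. A counterexample has recently been announced
by OpenAI \cite{OAI26}. For a class of algebras where the conjecture is
true, one can ask how many of these vanishing conditions are needed.
We study this question when the radical $J$ of $A$ satisfies $J^3=0$.
Throughout, $s$ denotes the number of simple $A$-modules up to
isomorphism. The modules $M$ with $\Ext_A^q(M,A)=0$ for all $q>0$ are
called \emph{semi-Gorenstein-projective}, and they form the class
$\perpA$.

Early results for $J^3=0$ are due to Hoshino \cite{Ho84,Ho89}, who
treated symmetric algebras in particular, and to Xu \cite{Xu13,Xu15}
for local and for special biserial algebras. Huneke, \c{S}ega and
Vraciu \cite{HSV04} found effective versions of the conjecture for
commutative local rings. For local algebras, Ringel and Zhang
\cite[Theorem~1.5]{RZ22} showed that $\Ext_A^1(M,M)\ne0$ for every
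non-projective $M\in\perpA$.

The general case was settled by Zhang and Zhou. For a split
finite-dimensional algebra with $J^3=0$, they showed in
\cite[Theorem~1.1]{ZZ26a} that a non-projective $M\in\perpA$ has a
non-zero self-extension of degree at most $3s+1$. They noted that no
bound below $s$ is possible and asked for an improvement. Their work on
Igusa--Todorov algebras \cite[Section~4]{ZZ26b} covers all Artin
algebras with $J^3=0$. It gives the bound $2t+1$, where $t$ counts the
isomorphism classes of non-projective indecomposable summands of
$A/J\oplus J$. Both results assume that $\Ext_A^q(M,A)$ vanishes in
every positive degree.

We find the exact bound in terms of $s$. The result applies to
arbitrary Artin algebras with $J^3=0$ and involves only finitely many
extension groups.

\begin{theorem}\label{thm:main}
Let $A$ be an Artin algebra with $J^3=0$ and with $s$ simple modules.
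For an $A$-module $M$, the following are equivalent:
\begin{enumerate}
 \item $M$ is projective.
 \item $\Ext_A^q(M,M)=0$ for $1\le q\le 2s-1$, and
       $\Ext_A^q(M,A)=0$ for $1\le q\le 2s+2$.
\end{enumerate}
\end{theorem}

Example~\ref{ex:injective} shows that the second range in (ii) must
reach at least $2s$. The first range cannot be shortened at all.

\begin{corollary}\label{cor:sharp}
If $J^3=0$, then every non-projective $M\in\perpA$ has
$\Ext_A^q(M,M)\ne0$ for some $1\le q\le2s-1$. For every $s\ge1$ this
bound is optimal, already for split symmetric algebras over any given
field.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Example~\ref{ex:line}.
\end{proof}

For $s=1$ this is the bound of Ringel and Zhang.
Remark~\ref{rem:t} shows that the bound $2t+1$ is also improved for
every non-semisimple algebra with $J^3=0$.

From \cite{ZZ26a} we take the idea of moving the syzygies of $M$ to the
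separated algebra $H$ of $A/J^2$, where their Euler matrix is
triangular. Since $H$ has $2s$ simple modules, a rank count alone does
not reach $2s-1$. We therefore move the syzygy functor as well, and
obtain an endofunctor $\omega$ of the derived category of $H$. Its
action on dimension vectors is familiar in the local case \cite{RZ22}
and in the self-injective case \cite{Be08,ES11}. We show that a
counterexample to the theorem would make $\omega$ fully faithful and $A$
self-injective. It would also force a polynomial identity for $\omega$
on the Grothendieck group. We exclude this identity by examining a
Perron--Frobenius eigenvalue.

Section~2 contains the facts on syzygies and exceptional sequences.
Section~3 constructs $\omega$, and Section~4 derives the polynomial
identity. Section~5 completes the proof and presents applications and
examples.

Algebras are Artin algebras over a commutative Artinian ring $R$, and
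$\ell$ denotes length over $R$. Modules are finitely generated left
modules. The syzygy $\Omega X$ is the kernel of a projective cover of
$X$. We refer to \cite{ARS} for general background.

\section{Syzygies and exceptional sequences}

This section provides a criterion for an endofunctor of a hereditary
derived category to be fully faithful. We begin with a standard lemma,
valid over every Artin algebra.

\begin{lemma}\label{lem:syzygy}
Let $X$ be an indecomposable non-projective module with
$\Ext_A^1(X,A)=0$. Then $\Omega X$ is indecomposable and
non-projective. If $q\ge1$ and $\Ext_A^q(X,A)=0=\Ext_A^{q+1}(X,A)$,
then $\Ext_A^q(\Omega X,\Omega X)\cong\Ext_A^q(X,X)$.
\end{lemma}

\begin{proof}
Let $P\to X$ be a projective cover. A map from $\Omega X$ to a
projective module $Q$ extends to $P$, so its image lies in $JQ$. Hence
the non-zero module $\Omega X$ is not projective. An endomorphism $f$
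of $\Omega X$ extends to an endomorphism $g$ of $P$. The endomorphism
of $X$ induced by $g$ is invertible or nilpotent. Since $P$ and $X$
have the same top, the same alternative holds for $g$, and hence for
$f$. Thus $\Omega X$ is indecomposable. Finally, both groups in the
last assertion are isomorphic to $\Ext_A^{q+1}(X,\Omega X)$.
\end{proof}

For the rest of the section, let $H$ be a hereditary Artin algebra with
$N\ge2$ simple modules, and let $\cD$ be the bounded derived category of
$H$-modules. Every object of $\cD$ is a direct sum of shifts of
modules. Put
\[
 \Hom^*(Y,Y')=\bigoplus_{n\in\mathbb Z}\Hom_{\cD}(Y,Y'[n]).
\]
The space $K=K_0(H)\otimes\mathbb Q$ carries the non-degenerate Euler
form, given on modules by
\[
 \langle[Y],[Y']\rangle=\ell\Hom_H(Y,Y')-\ell\Ext_H^1(Y,Y').
\]
A module $Y$ is \emph{exceptional} if it is indecomposable and
$\Ext_H^1(Y,Y)=0$. A sequence $(Y_1,\dots,Y_n)$ of exceptional modules
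is an \emph{exceptional sequence} if $\Hom^*(Y_j,Y_i)=0$ for $j>i$. We
use the following known facts; see \cite{GL91,CB93,Ri94} and the
account in \cite[Section~4 and Appendix~A]{HK16}.

\begin{lemma}\label{lem:exceptional}\leavevmode
\begin{enumerate}
 \item The endomorphism ring of an exceptional module is a division
 ring. Exceptional modules with the same class in $K_0(H)$ are
 isomorphic.
 \item An exceptional sequence $(Y_1,\dots,Y_{N-1})$ extends to an
 exceptional sequence $(Z,Y_1,\dots,Y_{N-1})$, whose classes form a
 $\mathbb Z$-basis of $K_0(H)$.
 \item In \textnormal{(ii)}, the thick subcategory $\cW$ of $\cD$
 generated by the $Y_i$ consists of all $Y$ with $\Hom^*(Y,Z)=0$. The
 modules in $\cW$ form an exact abelian, extension-closed subcategory,
 which is equivalent to the module category of a hereditary Artin
 algebra.
\end{enumerate}
\end{lemma}

For an $R$-linear triangle functor $\omega\colon\cD\to\cD$, let $\cG$
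be the full subcategory of objects $Y$ such that
\begin{equation}\label{eq:G}
 \omega\colon\Hom^*(Y,Y')\longrightarrow\Hom^*(\omega Y,\omega Y')
\end{equation}
is bijective for all $Y'\in\cD$. When one variable is fixed, the values
of the other for which \eqref{eq:G} is bijective form a thick
subcategory. In particular, $\cG$ is thick. We also write $\omega$ for
the induced endomorphism of $K$.

\begin{proposition}\label{prop:orbit}
Assume that $\omega$ sends modules to complexes with no cohomology in
negative degrees. Let $Y_0$ be an exceptional module, and put
$Y_n=\omega^nY_0$ and $y_n=[Y_n]$. Suppose that
\begin{enumerate}
 \item $Y_0,\dots,Y_{N-1}$ belong to $\cG$;
 \item $\Hom^*(Y_n,Y_0)=0$ for $1\le n\le N-2$;
 \item either $\Hom^*(Y_{N-1},Y_0)=0$, or $Y_{N-1}$ is a module and
 $\Hom_H(Y_{N-1},Y_0)=0$.
\end{enumerate}
Then $y_0,\dots,y_{N-1}$ is a basis of $K$, the functor $\omega$ is
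fully faithful, and
\begin{equation}\label{eq:c}
 \langle y_{N-1},y_0\rangle=-c\,\langle y_0,y_0\rangle
 \quad\text{for an integer }c\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Put $L=N-1$. By (iii), formula \eqref{eq:c} holds with $c$ the
dimension of $\Hom_{\cD}(Y_L,Y_0[1])$ over $\End_H(Y_0)$. By (i),
\[
 \Hom^*(Y_j,Y_i)\cong\Hom^*(Y_{j-i},Y_0)\qquad(0\le i\le j\le L).
\]
Thus $(Y_0,\dots,Y_{L-1})$ and $(Y_1,\dots,Y_L)$ are exceptional
sequences up to shifts of their terms. Let $Z,\cW$ and $Z',\cW'$ be
attached to them by Lemma~\ref{lem:exceptional}. Let $V\subseteq K$ be
the span of $y_0,\dots,y_{L-1}$. The Euler form on $V$ has a triangular
matrix with positive diagonal, so it is non-degenerate.

Suppose that $y_L\in V$. Then $y_1,\dots,y_L$ also span $V$, and
$\omega V=V$. Both $[Z]$ and $[Z']$ lie on the line
$\{z\in K\mid\langle V,z\rangle=0\}$. They are primitive vectors with
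non-negative coordinates, so they are equal. Hence $Z\cong Z'$ and
$\cW=\cW'$. Therefore $\omega$ maps $\cW$ to itself, and it is fully
faithful on $\cW$ by (i).

The non-zero vector $y_L\in V$ satisfies $\langle y_L,y_i\rangle=0$ for
$1\le i<L$. Consequently $c>0$, and $Y_L$ is a module by (iii). We
claim that
\begin{equation}\label{eq:serreV}
 \langle\omega^Lx,x'\rangle=-c\,\langle x',x\rangle
 \qquad(x,x'\in V).
\end{equation}
For $x=x'=y_0$ this is \eqref{eq:c}. For $x=y_0$ and $x'=y_i$ with
$1\le i<L$, both sides vanish. Since $\omega$ is a bijective isometry
of $V$, the formula follows for every $x=y_n$, and so in general.

Choose an indecomposable injective object $I$ of the abelian category
of modules in $\cW$ such that $\Hom_H(Y_0,I)\ne0$. The object
$I'=\omega^LI$ of $\cW$ is indecomposable and has no cohomology in
negative degrees. It receives a non-zero map from the module $Y_L$, so
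it is concentrated in degree zero. The injectivity of $I$ and
\eqref{eq:serreV} now give the contradiction
\[
 0\le\langle[I'],[I]\rangle=-c\,\langle[I],[I]\rangle<0.
\]
Hence $y_L\notin V$, and $y_0,\dots,y_L$ is a basis.

For any $Y\in\cD$, a homogeneous basis of $\Hom^*(Y,Z)$ over
$\End_H(Z)$ defines a map $Y\to Z_Y$, where $Z_Y$ is a sum of shifts of
$Z$. The functor $\Hom^*(-,Z)$ turns this map into an isomorphism, so
its cone lies in $\cW\subseteq\cG$. The object $Y_L$ lies in $\cG$ but
not in $\cW$. Taking $Y=Y_L$, we obtain $Z\in\cG$. Taking $Y$
arbitrary, we then obtain $\cG=\cD$.
\end{proof}

\section{Syzygies over the separated algebra}

This section constructs the functor to which
Proposition~\ref{prop:orbit} will be applied. From now on, $J^3=0$ and
$N=2s$. Put $\bar A=A/J$, $\fr=J/J^2$ and $B=A/J^2$. Tensor products
are taken over $\bar A$. The separated algebra
\[
 H=\begin{pmatrix}\bar A&0\\ \fr&\bar A\end{pmatrix}
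\]
is hereditary and has $N$ simple modules \cite[Section~X.2]{ARS}. Its
modules are the triples $(T,U,\mu)$, where $T,U$ are $\bar A$-modules
and $\mu\colon\fr\otimes T\to U$ is $\bar A$-linear. Write
\[
 T^+=(T,0,0),\qquad U^-=(0,U,0),\qquad \Pi(T)=(T,\fr\otimes T,1).
\]
The module $T^+$ is injective, while $U^-$ and $\Pi(T)$ are projective.
Every triple has a projective resolution
\begin{equation}\label{eq:standard}
 0\to(\fr\otimes T)^-\to\Pi(T)\oplus U^-\to(T,U,\mu)\to0.
\end{equation}
For a $B$-module $X$, let $FX=(X/JX,JX,\mu_X)$, where $\mu_X$ is
multiplication. The functor $F$ kills exactly the maps $X\to X'$ with
image in $JX'$.

The next lemma is contained in \cite[Section~3]{ZZ26a} when $A$ is
split. The argument does not need that assumption.

\begin{lemma}\label{lem:F}
The functor $F$ is full and preserves indecomposability. For
$B$-modules $X,X'$ there are injections
\[
 \Ext_H^1(FX,FX')\hookrightarrow\Ext_B^1(X,X')
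 \hookrightarrow\Ext_A^1(X,X').
\]
\end{lemma}

\begin{proof}
Let $T,T'$ be the tops of $X,X'$, and let $\bar P\to X$ be a projective
cover over $B$. Then $F\bar P=\Pi(T)$, and the kernel of the cover is
$K_X=\ker\mu_X\subseteq\fr\otimes T=J\bar P$. Each
$\alpha\colon T\to T'$ lifts to a map $\bar P\to X'$, and any lift
restricts to $\mu_{X'}(1\otimes\alpha)$ on $J\bar P$. If
$(\alpha,\beta)\colon FX\to FX'$ is a morphism, this restriction equals
$\beta\mu_X$. The lift then kills $K_X$ and induces a preimage of
$(\alpha,\beta)$. So $F$ is full. For indecomposable $X$, the ring
$\End_H(FX)$ is a non-zero quotient of a local ring.

Compute extensions from the cover $\bar P\to X$ and from the resolution
$0\to K_X^-\to\Pi(T)\to FX\to0$. This gives
\[
 \Ext_B^1(X,X')=\Hom_A(K_X,X')/\mathcal R,\qquad
 \Ext_H^1(FX,FX')=\Hom_A(K_X,JX')/\mathcal R,
\]
where in both cases $\mathcal R$ consists of the restrictions to $K_X$
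of the maps $\mu_{X'}(1\otimes\alpha)$. This proves the first
injection. The second holds because $B$-modules form a full subcategory
of $A$-modules.
\end{proof}

Since $J^3=0$, the ideal $J^2$ is an $\bar A$-bimodule, and there is a
multiplication map $m\colon\fr\otimes\fr\to J^2$. To an $H$-module
$Y=(T,U,\mu)$ we attach the complex
\begin{equation}\label{eq:omega}
 \omega Y=\Bigl[(\fr\otimes T,\;J^2\otimes T,\;m\otimes1)
 \xrightarrow{\ (\mu,0)\ }U^+\Bigr]
\end{equation}
in degrees $0$ and $1$. Both terms are exact functors of $Y$. Taking
total complexes therefore defines an $R$-linear triangle functor
$\omega\colon\cD\to\cD$. It sends modules to complexes with no
cohomology in negative degrees. If $P$ is a projective $A$-module with
top $T$, the first term of \eqref{eq:omega} is $F(JP)$, naturally in
$P$. In particular,
\begin{equation}\label{eq:values}
 \omega(T^+)=F(JP),\qquad \omega(U^-)=U^+[-1],\qquad
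 \omega\Pi(T)\cong(J^2\otimes T)^-.
\end{equation}
If $P\to X$ is an $A$-projective cover of a $B$-module $X$, then
$\mu_X$ is surjective with kernel $\Omega X/J^2P$. Hence $\omega FX$ is
isomorphic to the submodule
\begin{equation}\label{eq:omegaF}
 (\Omega X/J^2P,\;J^2P)\subseteq F(JP).
\end{equation}
We call $X$ \emph{linear} if $J\Omega X=J^2P$.

\begin{lemma}\label{lem:radical}
Let $X$ be a $B$-module with $\Ext_A^1(X,A)=0$, and let $Q$ be an
indecomposable projective $A$-module. Then $\Ext_H^1(FX,F(JQ))=0$.
\end{lemma}

\begin{proof}
If $J^2Q=0$, then $F(JQ)=(JQ)^+$ is injective. Assume that $J^2Q\ne0$.
As $\Ext_A^1(X,Q)=0$, every element of $\Ext_A^1(X,JQ)$ is the pullback
of $0\to JQ\to Q\to Q/JQ\to0$ along a map $X\to Q/JQ$. If this map is
non-zero, the middle term of the pullback maps onto $Q$, so it is not a
$B$-module. Thus $\Ext_B^1(X,JQ)=0$, and Lemma~\ref{lem:F} applies.
\end{proof}

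\begin{lemma}\label{lem:step}
Let $X$ be an indecomposable non-projective $A$-module with $J^2X=0$
and $\Ext_A^1(X,A)=0=\Ext_A^2(X,A)$. Put $X'=\Omega X$. Then
$FX\in\cG$, and the following hold.
\begin{enumerate}
 \item If $X$ is linear, then $\omega FX\cong FX'$.
 \item If $X$ is not linear, then $X'=J^2P$ is simple, where $P$ is the
 projective cover of $X$. Moreover, $\omega FX\cong(X')^-\in\cG$ and
 $\omega^2FX\cong FX'[-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $JX'\subseteq J^2P\subseteq\soc X'$. If the first inclusion is
strict, some simple submodule of $J^2P$ is not contained in $JX'$, and
so it is a direct summand of $X'$. By Lemma~\ref{lem:syzygy} it equals
$X'$. The stated isomorphisms now follow from \eqref{eq:values} and
\eqref{eq:omegaF}.

Membership in $\cG$ can be tested on the simple $H$-modules $Y'=S^-$
and $Y'=S^+$, where $S$ is a simple $A$-module. For $Y'=S^-$, the map
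\eqref{eq:G} is bijective for every $Y$. Indeed, by \eqref{eq:values}
it is the identity of $\Hom_A(U,S)$ for $Y=U^-$, and both sides vanish
for $Y=\Pi(T)$. These modules generate $\cD$.

Now take $Y'=S^+$. Let $Q$ be the projective cover of $S$, so that
$\omega Y'=F(JQ)$, and let $T$ be the top of $X$. The group
$\Hom^*(FX,S^+)=\Hom_A(T,S)$ is concentrated in degree zero. So is
$\Hom^*(\omega FX,F(JQ))$. This follows from Lemma~\ref{lem:radical} in
case (i), and from the projectivity of $(X')^-$ in case (ii).

If $\alpha\colon T\to S$ lifts to $g\colon P\to Q$, then
$\omega(\alpha)$ is the map induced by $g$ on \eqref{eq:omegaF}. Every
morphism $\omega FX\to F(JQ)$ is induced by a map $X'\to JQ$. In case
(i) this is the fullness of $F$, and in case (ii) such a morphism is
just a map $X'\to J^2Q$. The map $X'\to JQ$ extends to a map $P\to Q$
because $\Ext_A^1(X,Q)=0$. So \eqref{eq:G} is surjective. Suppose that
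$\alpha\ne0$ and $\omega(\alpha)=0$. Then $g$ is surjective,
$J^2Q=g(J^2P)=0$, and $g(X')\subseteq J^2Q=0$. Thus $X$ maps onto $Q$,
which is impossible. This proves that $FX\in\cG$.

In case (ii) we have $\Hom^*((X')^-,S^+)=0$, and it remains to show
that $\Hom^*(FX',F(JQ))=0$. Lemma~\ref{lem:radical} handles degree one.
Every map $X'\to Q$ extends to $P$, so it sends $X'=J^2P$ into $J^2Q$.
Since $F$ is full, this handles degree zero.
\end{proof}

Call an $A$-module $X$ \emph{critical} if it is indecomposable and
non-projective, $J^2X=0$, and
\[
 \Ext_A^q(X,X)=0\quad(1\le q\le N-1),\qquad
 \Ext_A^q(X,A)=0\quad(1\le q\le N+1).
\]
Our aim is to show that critical modules do not exist.

\begin{proposition}\label{prop:critical}
Let $X$ be critical, and put $X_j=\Omega^jX$ and $Y_n=\omega^nFX$.
\begin{enumerate}
 \item In the list $FX_0,\dots,FX_N$, insert $X_j^-$ immediately before
 $FX_j$ whenever $j\ge1$ and $X_{j-1}$ is not linear. Up to shifts, the
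 sequence $Y_0,Y_1,\dots$ begins with the resulting list. No shift
 occurs before the first insertion.
 \item $\Hom_H(FX_j,FX)=0$ for $1\le j\le N-1$, and
 $\Ext_H^1(FX_j,FX)=0$ for $0\le j\le N-2$.
 \item The hypotheses of Proposition~\ref{prop:orbit} are satisfied.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:syzygy} and dimension shifting,
Lemma~\ref{lem:step} applies to $X_0,\dots,X_{N-1}$. This proves (i).
It also shows that all terms of the list up to $FX_{N-1}$ lie in $\cG$.
In particular, $Y_0,\dots,Y_{N-1}\in\cG$.

Let $1\le j\le N-1$, and let $P$ be the projective cover of $X_{j-1}$.
Since $\Ext_A^1(X_{j-1},X)=\Ext_A^j(X,X)=0$, every map $X_j\to X$
extends to $P$. Such a map therefore has image in $JX$ and kills
$J^2P$. Together with Lemma~\ref{lem:F}, this proves (ii). If $X_{j-1}$
is not linear, then $X_j=J^2P$, and we also get
\[
 \Hom^*(X_j^-,FX)=\Hom_A(X_j,JX)=0.
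\]

Thus $FX$ is exceptional, and $\Hom^*(-,FX)$ vanishes on all terms of
the list strictly between $FX_0$ and $FX_{N-1}$. Up to shifts, these
terms include $Y_1,\dots,Y_{N-2}$. They also include $Y_{N-1}$, unless
there is no insertion before $FX_{N-1}$. In that event
$Y_{N-1}=FX_{N-1}$ is a module, and (ii) gives the required vanishing.
\end{proof}

\section{Relations in the Grothendieck group}

This section describes the numerical consequences of
Proposition~\ref{prop:critical}. We assume that $A$ is basic and
connected. Let $S_1,\dots,S_s$ be the simple modules and
$P_1,\dots,P_s$ their projective covers.

Equip $K_0(\bar A)\otimes\mathbb Q=\mathbb Q^s$ with the inner product
$([T]\,|\,[T'])=\ell\Hom_A(T,T')$, and denote adjoints by ${}^*$. The
functors $\fr\otimes-$ and $J^2\otimes-$ act on $\mathbb Q^s$ by
non-negative integer matrices $E$ and $C$. The classes $[S_i]$ are
orthogonal, so $E^*$ and $C^*$ are non-negative as well. Identify the
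class of $(T,U,\mu)$ with $([T],[U])$, so that
$K=\mathbb Q^s\oplus\mathbb Q^s$. By \eqref{eq:standard} and
\eqref{eq:omega},
\begin{equation}\label{eq:matrices}
 \langle(t,r),(t',r')\rangle=(t\,|\,t')-(Et-r\,|\,r'),\qquad
 \omega(t,r)=(Et-r,\,Ct).
\end{equation}
We let $C$ act on $K$ by $C(t,r)=(Ct,Cr)$, and we put
$\eps=\det\omega$. This number equals the determinant of the
$s\times s$ matrix $C$.

\begin{lemma}\label{lem:selfinjective}
Suppose that $\omega$ is fully faithful.
\begin{enumerate}
 \item $C$ is a permutation matrix and $E=E^*C=CE^*$. In particular,
 $\eps=\pm1$ and $C$ commutes with $\omega$.
 \item $A$ is self-injective.
 \item $\langle x,x'\rangle=-\langle Cx',\omega^2x\rangle$ for all
 $x,x'\in K$.
 \item There are $\theta>0$ and $v\in\mathbb R^s$ with positive
 coordinates such that $Ev=E^*v=\theta v$ and $Cv=C^*v=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\omega$ is an isometry of $K$. Applying this to $(t,Et-u)$ and
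$(t',0)$ gives
\[
 (t\,|\,t')=(u\,|\,Et')-(Eu\,|\,Ct')+(Ct\,|\,Ct')
\]
for all $t,u,t'$. Hence $C^*C=1$ and $E=E^*C$. Taking adjoints gives
$E=CE^*$. Both $C$ and $C^{-1}=C^*$ are non-negative, so $C$ has
exactly one non-zero entry in each row and column. These entries are
positive integers with product $|\det C|=1$. This proves (i).

By (i), the modules $J^2P_i$ are simple and pairwise non-isomorphic.
The module $F(JP_i)=\omega(S_i^+)$ is indecomposable. So $JP_i$ is
indecomposable and not simple, whence $\soc P_i=J^2P_i$. Thus $A$
embeds in the minimal injective cogenerator $DA$. The two modules have
the same length over $R$, which proves (ii).

Let $x=(t,r)$ and $x'=(t',r')$. Since $Cx'=\omega(r',Er'-Ct')$, we have
\[
 \langle Cx',\omega^2x\rangle
 =\langle(r',Er'-Ct'),\omega x\rangle
 =(r'\,|\,Et-r)-(Ct'\,|\,Ct)=-\langle x,x'\rangle.
\]

As $A$ is connected, the non-negative matrix $E+E^*$ is irreducible.
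Let $v$ be a positive vector spanning its Perron--Frobenius eigenspace.
Both $E$ and $C$ commute with $E+E^*$, so they preserve the line
$\mathbb Rv$. The permutation matrix $C$ must fix $v$. Now (iv) follows
from (i) and $E\ne0$.
\end{proof}

\begin{proposition}\label{prop:identity}
Let $X$ be critical. Put $y_n=\omega^n[FX]$ for $n\in\mathbb Z$, and
let $c$ be as in \eqref{eq:c}. Then
\begin{equation}\label{eq:identity}
 \omega^{N+1}(\omega+\eps c)=C(c\,\omega+\eps)
\end{equation}
on $K$. If $c=0$, then
$\langle y_N,y_0\rangle=-\eps\langle y_0,y_0\rangle$.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:orbit} and~\ref{prop:critical}, the functor
$\omega$ is fully faithful and $y_0,\dots,y_{N-1}$ is a basis of $K$.
Put $b(n)=\langle y_n,y_0\rangle/\langle y_0,y_0\rangle$. Then
$\langle y_j,y_i\rangle=b(j-i)\langle y_0,y_0\rangle$ for all $i,j$,
and
\[
 b(0)=1,\qquad b(n)=0\quad(1\le n\le N-2),\qquad b(N-1)=-c.
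\]
An isometry of a non-degenerate form has the same trace as its inverse.
Since $N$ is even, the characteristic polynomial
$\sum_ip_i\lambda^{N-i}$ of $\omega$ therefore satisfies $p_N=\eps$ and
$p_{N-1}=-\eps\tr\omega^{-1}=\eps p_1$. The Cayley--Hamilton theorem
gives $\sum_ip_ib(n-i)=0$ for all $n$. Taking $n=N$ and $n=N-1$, we
find
\[
 b(N)=cp_1-\eps,\qquad b(-1)=\eps c-p_1.
\]
This proves the last assertion. It also shows that
\[
 b(N-i)+\eps c\,b(N-1-i)=-\eps\,b(i)-c\,b(i-1)\qquad(0\le i\le N-1).
\]
Indeed, both sides equal $cp_1-\eps-\eps c^2$ if $i=0$, and
$-c\,\delta_{i,1}+\eps c\,\delta_{i,N-1}$ otherwise. By linearity and
Lemma~\ref{lem:selfinjective}(iii), every $x\in K$ satisfies
\[
 \langle y_N+\eps c\,y_{N-1},x\rangle
 =-\langle x,\eps y_0+cy_1\rangle
 =\langle C(\eps y_0+cy_1),\omega^2x\rangle.
\]
The left side equals
$\langle y_{N+2}+\eps c\,y_{N+1},\omega^2x\rangle$. Hence the two sides
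of \eqref{eq:identity} agree on $y_0$. They commute with $\omega$, so
they agree on every $y_n$.
\end{proof}

We will combine \eqref{eq:identity} with an arithmetic fact.

\begin{lemma}\label{lem:degree}
Let $c\ge2$ be an integer, and let $\rho>1$ be a real root of
\[
 f(\lambda)=\lambda^{N+2}-c\lambda^{N+1}-c\lambda+1.
\]
Then $\rho$ has degree at least $N$ over $\mathbb Q$.
\end{lemma}

\begin{proof}
The real function
\[
 e^{-i(s+1)\varphi}f(e^{i\varphi})=2\cos(s+1)\varphi-2c\cos s\varphi
\]
alternates in sign at the points $\varphi=j\pi/s$, $0\le j\le s$. So
$f$ has $N=2s$ distinct roots on the unit circle. Its other two roots
are $\rho$ and $\rho^{-1}$, and all its roots are simple.

Write $f=gh$ in $\mathbb Z[\lambda]$, where $g$ is the minimal
polynomial of $\rho$. The roots of $h$ have modulus at most $1$ and
product $\pm1$, so they all have modulus $1$. Each such root $\zeta$
satisfies
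\begin{equation}\label{eq:zeta}
 \zeta^{N+2}+1=c\,\zeta(\zeta^N+1).
\end{equation}
If $\zeta^N=-1$, this gives $\zeta^2=1$, which is absurd because $N$ is
even. Thus $0<|\zeta^N+1|\le2/c\le1$. The product of the numbers
$\zeta^N+1$ over the roots of $h$ is a non-zero integer, so each of
them has modulus $1$. For each $\zeta$, equation \eqref{eq:zeta} then
forces $c=2$ and $\zeta^{N+2}=1$, and it reduces to
$\zeta+\zeta^{-1}=1$. Hence $\deg h\le2$.
\end{proof}

\section{Proof and consequences}

We now rule out critical modules. We then give applications and test
both ranges of the theorem against examples.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii). Suppose that a non-projective module $M$
satisfies (ii). We may replace $M$ by an indecomposable non-projective
summand, and $A$ by the basic algebra of the corresponding block. This
does not increase $s$, so we may assume that $A$ is basic and
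connected.

By Lemma~\ref{lem:syzygy}, the module $X=\Omega M$ is critical. By
Propositions~\ref{prop:orbit} and~\ref{prop:critical} and
Lemma~\ref{lem:selfinjective}, the algebra $A$ is self-injective. Thus
$X_n=\Omega^nX$ is defined for all $n\in\mathbb Z$, and each $X_n$ is
critical. If some $X_n$ is simple, we replace $X$ by that module.

Write $y_n=\omega^n[FX]=(t_n,r_n)$. With $v$ and $\theta$ as in
Lemma~\ref{lem:selfinjective}, put $a_n=(v\,|\,t_n)$. By
\eqref{eq:matrices},
\begin{equation}\label{eq:recurrence}
 (v\,|\,r_n)=a_{n-1},\qquad a_{n+1}+a_{n-1}=\theta a_n
 \qquad(n\in\mathbb Z).
\end{equation}

\smallskip
\noindent\emph{Case 1: no $X_n$ is simple.}
By Lemma~\ref{lem:step}, every $X_n$ is linear. So $y_n=[FX_n]$ and
$a_n>0$ for all $n\in\mathbb Z$. If $\theta\le2$, then $(a_n)$ is a
positive concave sequence indexed by $\mathbb Z$, hence constant. The
non-zero functional $(t,r)\mapsto(v\,|\,t-r)$ would then vanish on the
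basis $y_0,\dots,y_{N-1}$. Therefore $\theta=\rho+\rho^{-1}$ for some
$\rho>1$.

The vector $(\rho v,v)$ is fixed by $C$, and it is an eigenvector of
$\omega$ with eigenvalue $\rho$. So \eqref{eq:identity} gives
\[
 \rho^{N+1}(\rho+\eps c)=c\rho+\eps.
\]
If $\eps=1$, the left side is larger than the right. Hence $\eps=-1$,
and $\rho$ is a root of $\lambda^{N+2}-c\lambda^{N+1}-c\lambda+1$. For
$c=0$ and $c=1$ this polynomial is $\lambda^{N+2}+1$ and
$(\lambda^{N+1}-1)(\lambda-1)$, respectively. Thus $c\ge2$.

Since $\eps=-1$, the permutation $C$ is not the identity. Its fixed
space in $K$ is therefore an $\omega$-invariant rational subspace of
dimension at most $N-2$. As $\rho$ is an eigenvalue of $\omega$ on this
subspace, its degree is at most $N-2$. This contradicts
Lemma~\ref{lem:degree}.

\smallskip
\noindent\emph{Case 2: $X$ is simple.}
Now $FX=X^+$ is injective. The functor $\Hom^*(-,FX)$ vanishes on all
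modules $U^-$. By Proposition~\ref{prop:critical}(ii), it also vanishes
on $FX_1,\dots,FX_{N-1}$. Hence $c=0$, and
Proposition~\ref{prop:identity} gives
\[
 \langle y_N,y_0\rangle=-\eps\langle y_0,y_0\rangle\ne0.
\]
So $Y_N=\omega^NFX$ must be the last term of the list in
Proposition~\ref{prop:critical}(i). This means that there are no
insertions, and $y_n=[FX_n]$ for $0\le n\le N$. In particular,
$\langle y_N,y_0\rangle\ge0$. Therefore $\eps=-1$, and
\eqref{eq:identity} reads $\omega^{N+2}=-C$. It follows that
\[
 a_{-1}=0,\qquad a_0,\dots,a_N>0,\qquad a_{N+1}=-a_{-1}=0.
\]
If $\theta\ge2$, then \eqref{eq:recurrence} would make
$(a_n)_{n\ge-1}$ increasing. So $\theta=2\cos\varphi$ with
$0<\varphi<\pi/2$, and $a_n=a_0\sin((n+1)\varphi)/\sin\varphi$. The
displayed signs force $\varphi=\pi/(N+2)$.

Consider the self-adjoint operator $G(t,r)=(E^*r,Et)$ on $K$. Its
matrix has zero diagonal and non-negative integer entries, since
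$E^*=C^{-1}E$. Thus $2-G$ is a symmetrizable generalized Cartan matrix.
Let $\Delta$ be its diagram, with vertices $i^+$ and $i^-$ for
$1\le i\le s$. The positive vector $(v,v)$ is an eigenvector of $G$
with eigenvalue $\theta<2$. So every component of $\Delta$ is a Dynkin
diagram \cite[Corollary~4.3]{Kac}. On a Dynkin diagram with Coxeter
number $h$, the Perron--Frobenius eigenvalue of $G$ is $2\cos(\pi/h)$;
see \cite[Section~1.4]{GHJ}. Hence every component has $h=N+2$.

The map $\sigma(t,r)=(r,Ct)$ permutes the standard basis. It commutes
with $G$ by Lemma~\ref{lem:selfinjective}(i), so it is an automorphism
of $\Delta$. It reverses the sign of every vertex, sends $i^-$ to
$i^+$, and satisfies $\sigma^2=C$. Identifying each $i^-$ with $i^+$
makes $\Delta$ connected, because $A$ is connected. Thus $\sigma$
permutes the components transitively. If there are $d$ components, each
of rank $n$, then $h=dn+2$. The Coxeter numbers are
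\[
\begin{array}{c|cccccccc}
 \text{type}&A_n&B_n,C_n&D_n&E_6&E_7&E_8&F_4&G_2\\ \hline
 h&n+1&2n&2n-2&12&18&30&12&6
\end{array}
\]
and so $\Delta$ is $D_4$, or $B_2$, or two copies of $G_2$. In type
$D_4$, the map $\sigma$ would fix the central vertex, although it
reverses signs. In the other two cases, $\sigma^2$ preserves each
component, and each component has one vertex of each sign. Then
$C=\sigma^2=1$, which contradicts $\eps=-1$.
\end{proof}

The theorem gives effective forms of both conjectures of Tachikawa.

\begin{corollary}\label{cor:tachikawa}
Let $A$ be an Artin algebra with $J^3=0$.
\begin{enumerate}
 \item If $\Ext_A^q(DA,A)=0$ for $1\le q\le2s+2$, then $A$ is
 self-injective.
 \item If $A$ is self-injective and $M$ is not projective, then
 $\Ext_A^q(M,M)\ne0$ for some $1\le q\le2s-1$. Moreover,
 $\End_A(A\oplus M)$ has dominant dimension at most $2s$.
\end{enumerate}
\end{corollary}

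\begin{proof}
Apply Theorem~\ref{thm:main} to the injective cogenerator $DA$ in (i),
and to $M$ in (ii). By M\"uller's theorem \cite{Mu68}, the dominant
dimension in (ii) is $q+1$ for the least $q\ge1$ with
$\Ext_A^q(M,M)\ne0$.
\end{proof}

\begin{remark}\label{rem:t}
In the bound of Corollary~\ref{cor:sharp}, one may replace $s$ by the
number $s'$ of non-projective simple modules. To see this, take $A$
basic, and let $e$ be an idempotent such that $Ae$ is the sum of the
simple projective modules. Then $(1-e)Ae=0$, and $eY$ is a projective
submodule of every module $Y$. The quotient algebra $A'=A/eA$ has $s'$
simple modules and is projective as a right $A$-module. For
$M\in\perpA$ and $q\ge1$, this gives
\[
 \Ext_{A'}^q(M/eM,Y/eY)\cong\Ext_A^q(M,Y/eY)\cong\Ext_A^q(M,Y).
\]
So $M/eM$ lies in ${}^\perp\!A'$ and has the same self-extensions as
$M$. If $M/eM$ is projective over $A'$, then $\Ext_A^1(M,-)=0$. This
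proves the claim. The parameter $t$ of \cite{ZZ26b} is at least $s'$,
so $2s'-1<2t+1$.
\end{remark}

\begin{example}\label{ex:line}
Let $k$ be a field, and let $A$ be the Brauer tree algebra over $k$ of
a line with $s$ edges and no exceptional vertex. This is a split
symmetric algebra with $J^3=0$. The module $P_i$ has top and socle
$S_i$, and $JP_i/\soc P_i\cong S_{i-1}\oplus S_{i+1}$, where
$S_0=S_{s+1}=0$. Write $[i,j]$ for the uniserial module of length two
with top $S_i$ and socle $S_j$. The syzygies of $S_1$ follow Green's
walk around the tree \cite{Gr74}. The modules $\Omega^qS_1$ for
$1\le q\le2s-1$ are, in order,
\[
 [2,1],\ [3,2],\ \dots,\ [s,s-1],\ S_s,\ [s-1,s],\ \dots,\ [1,2].
\]
For $s=1$ the list consists of $S_1$ alone. Only the last term has
$S_1$ in its top. Since $\Ext_A^q(S_1,S_1)=\Hom_A(\Omega^qS_1,S_1)$, we
get
\[
 \Ext_A^q(S_1,S_1)=0\quad(1\le q\le2s-2),\qquad
 \Ext_A^{2s-1}(S_1,S_1)\cong k.
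\]
Thus the bounds in Corollaries~\ref{cor:sharp}
and~\ref{cor:tachikawa}(ii) are attained.
\end{example}

\begin{example}\label{ex:injective}
For every $s$ and every field $k$, we construct an algebra with $J^3=0$
and a non-projective module $M$ such that
\[
 \Ext_A^q(M,M\oplus A)=0\qquad(1\le q\le2s-1).
\]
For $s=1$, take $A=k\langle x,z\rangle/(x^2,z^2,zx)$ and $M=A/Ax$. The
module $Ax$ is simple, so $\Ext_A^1(M,Y)=\soc Y/xY$. This group is zero
for $Y=A$ and for $Y=M$.

Let $s\ge2$, and let $\Gamma_n$ be the space of forms of degree $n$ in
$k[\xi,\eta]$. Take the quiver with vertices $1,\dots,s$, two arrows
$x,y\colon i\to i+1$ for each $i<s$, and arrows
$z_0,\dots,z_s\colon s\to1$. Paths are composed from right to left.
Define $A$ by killing all paths of length three and imposing
\[
 x^2=y^2=xy+yx=0,\qquad xz_j=yz_j=0,\qquad z_jx+z_{j+1}y=0
\]
wherever these expressions are defined. Identify $z_j$ with
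$(-1)^j\xi^j\eta^{s-j}$, and the span of each pair $x,y$ with
$\Gamma_1$ by $x\mapsto\xi$ and $y\mapsto\eta$. Then $JP_s=\Gamma_s$
and $J^2P_{s-1}=\Gamma_{s+1}$. Define
\[
 \partial\colon P_{i+1}^{n+1}\to P_i^n,\qquad
 (u_0,\dots,u_n)\mapsto(u_0x+u_1y,\dots,u_{n-1}x+u_ny).
\]
Consider the complex $Q_{2s}\to\dots\to Q_0$ given by
\[
 P_1^2\xrightarrow{\gamma'}P_s^s\xrightarrow{\partial}\cdots
 \xrightarrow{\partial}P_2^2\xrightarrow{\partial}P_1
 \xrightarrow{\gamma}P_s^{s+1}\xrightarrow{\partial}\cdots
 \xrightarrow{\partial}P_2^3\xrightarrow{\partial}P_1^2.
\]
Here $\gamma$ sends the generator to $(z_0,\dots,z_s)$, and $\gamma'$
sends the two generators to $(z_0,\dots,z_{s-1})$ and
$(z_1,\dots,z_s)$.

The grading by path length splits this complex into strands. Apart from
those concentrated in $Q_0$ or $Q_{2s}$, they are an injection
$k^3\to\Gamma_1^2$ ending in $Q_0$, an isomorphism $k^2\to\Gamma_1$,
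and the exact sequences
\begin{gather*}
 0\to k^{n+2}\to\Gamma_1^{n+1}\to k^n\to0,\\
 0\to\Gamma_{s-n}\to\Gamma_s^{n+1}\to\Gamma_{s+1}^n\to0
 \qquad(n=s-1,s).
\end{gather*}
In the last sequence, the kernel consists of the tuples
$((-1)^j\xi^j\eta^{n-j}g)_j$ with $g\in\Gamma_{s-n}$, and surjectivity
follows by counting dimensions. Thus $Q_\bullet$ begins a projective
resolution of $M=\operatorname{coker}(Q_1\to Q_0)$. The module $M$ is
not projective. It has dimension $3$ and socle $S_2$. The injective
envelope of $S_2$ also has dimension $3$, so $M$ is injective and has
no self-extensions.

Now apply $\Hom_A(-,A)$. No non-zero path of length two ends at the
vertex $2$. So every strand meeting the degrees $1,\dots,2s-1$ starts
at the generators of $\Hom_A(Q_j,A)$ for some $0\le j\le2s-1$. These
strands are
\begin{align*}
 &0\to k^n\to\Gamma_1^{n+1}\to k^{n+2}\to0
   &&(Q_j=P_i^n,\ i\le s-2),\\
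 &0\to k^s\to\Gamma_1^{s+1}\to\Gamma_{s+1}\to0&&(j=s-2),\\
 &0\to k^{s+1}\to\Gamma_s\to0&&(j=s-1),\\
 &0\to k^{s-1}\to\Gamma_1^s\to\Gamma_{s+1}^2&&(j=2s-2),\\
 &0\to k^s\to\Gamma_s^2&&(j=2s-1).
\end{align*}
In each line the first map is injective. The second map is surjective
in the first two lines, and it has rank $s+1$ in the fourth. So all
five sequences are exact by dimension. Hence $\Ext_A^q(M,A)=0$ for
$1\le q\le2s-1$.
\end{example}

The optimal range of self-extensions is thus $1\le q\le2s-1$. For the
groups $\Ext_A^q(M,A)$, the least upper limit that suffices in
Theorem~\ref{thm:main} is $2s$, $2s+1$ or $2s+2$. We have not
determined which of these three values is correct.

\end{document}
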